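# The inner radius of the product vectors below Arveson's threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arveson computed the inner radius $r$ and the maximal vectors of $\mathbb C^{n_1}\otimes\cdots\otimes\mathbb C^{n_N}$ when $n_N\ge n_1\cdots n_{N-1}$. He asked what happens in the remaining cases, in particular for $N$ qubits. We prove that in every format
$$r^2>\frac{1+\sum_i(n_i-1)}{e\,n_1\cdots n_N}.$$
For $N$ qubits this determines $r^2$ up to a factor $O(\log N)$ and answers a question of Aubrun and Szarek in the negative. We also find $r$ exactly, together with all maximal vectors, for a three-parameter family of formats that includes $3\times3\times3$. Finally, we determine the inner radius up to a logarithmic factor for the coherent states of every irreducible representation of a compact connected Lie group.

## 1. Introduction

Let $H$ be a complex Hilbert space of finite dimension $D$, with inner product linear in the first variable. Let $V$ be a closed spanning set of unit vectors, stable under multiplication by scalars of modulus one. Put
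$$\|\xi\|_V=\max_{x\in V}|\langle \xi,x\rangle|,\qquad r(V)=\min_{\|\xi\|=1}\|\xi\|_V,\qquad \kappa(V)=D\,r(V)^2 .$$
By [1], $r(V)$ is the inner radius of the convex hull of $V$, and the minimizers are the *maximal vectors*, the unit vectors farthest from $V$. Moreover, $r(V)^{-1}$ and $r(V)^{-2}$ are the largest values of Arveson's entanglement-measuring norms on unit vectors and on states.

The main example is the set of unit product vectors in $H=\mathbb C^{n_1}\otimes\cdots\otimes\mathbb C^{n_N}$, where $N\ge2$ and $2\le n_1\le\cdots\le n_N$. Here $r$ is also called the best rank-one approximation ratio, and $-\log_2r^2$ is the largest possible geometric measure of entanglement.

### Previous results

Arveson's main theorem on tensor products [1, §§10–14] says that
$$\kappa\ge n_N,\quad\text{with equality if and only if } n_N\ge n_1\cdots n_{N-1}, \tag{1}$$
and it describes the maximal vectors in the case of equality. In [1, §13] he asks for sharper information below this threshold, and for the asymptotics of $r$ for $N$ qubits. The best later results known to me are the following.

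* **Lower bounds.** Inequality (1) is still the general lower bound in the literature [12, 13]. For qubits, $\kappa=32/9$ when $N=3$ [3, 4] and when $N=4$, and $\kappa\ge32/9$ for all $N\ge3$ [6]; see also [15]. These bounds do not grow with $N$.

* **Upper bounds.** For qubits, random vectors give $\kappa=O(N^2)$ [8], and in fact $\kappa=O(N\log N)$ [2]. For all formats with $N\ge3$, Kozhasov and Tonelli-Cueto [12, Theorem 1.1] prove
$$\kappa\le100\,n_N\,N\ln N. \tag{2}$$

* **The qubit problem.** Aubrun and Szarek [2, Problem 8.27] ask whether $\kappa$ stays bounded for $N$ qubits as $N\to\infty$. The 2025 review [19] lists this as open.

* **Symmetric tensors.** Let $V=\{x^{\otimes m}:\|x\|=1\}\subset\operatorname{Sym}^m\mathbb C^n$. Then $\kappa$ is the least value of $\|f\|_\infty^2/\|f\|_{L^2}^2$ over nonzero homogeneous polynomials $f$ of degree $m$ on the unit sphere, with normalized measure. Ryll and Wojtaszczyk [17] proved $\kappa\le4^n/\pi$. For $m\ge3$, one has $\max(1,Dn^{1-m})\le\kappa\le100\,n\ln m$ [12].

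### New results

**Theorem A.** *For the product vectors in any format, with $d=\sum_i(n_i-1)$,*
$$\kappa\ \ge\ d\left(\frac{dN-d}{dN-1}\right)^{N-1}>\ \frac{d+1}{e}.$$
*In particular, every unit vector of $N$ qubits has squared overlap greater than $(N+1)/(e\,2^N)$ with some unit product vector. So Problem 8.27 of [2] has a negative answer.*

For $(\mathbb C^n)^{\otimes N}$ we have $d\ge nN/2$, so Theorem A and (2) give the following.

**Corollary.** *For $(\mathbb C^n)^{\otimes N}$ with $n\ge2$ and $N\ge3$,*
$$\frac{1}{2e}\,\frac{N}{n^{N-1}}<r^2\le100\,\frac{N\ln N}{n^{N-1}}.$$
*Hence, uniformly in $n$ as $N\to\infty$, the largest geometric measure of entanglement is*
$$(N-1)\log_2n-\log_2N+O(\log\log N).$$

The ratio between the known upper and lower bounds for $r^2$ thus drops from order $N\log N$ to order $\log N$.

The second theorem improves (1) explicitly in every format below the threshold. For three factors it is sharp in an infinite family.

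**Theorem B.**

(i) *Let $N\ge3$ and $I=\{1,\dots,N-2\}$, and write $n_J=\prod_{i\in J}n_i$. Then*
$$\kappa\ \ge\ \frac{\sum_{J\subseteq I}\max\big(n_{N-1}n_J,\ n_Nn_{I\setminus J}\big)}{\prod_{i\in I}(n_i+1)}\ \ge\ n_N+\frac{n_1\cdots n_{N-1}-n_N}{\prod_{i\in I}(n_i+1)} .$$

(ii) *For $\mathbb C^a\otimes\mathbb C^b\otimes\mathbb C^c$, with $a,b,c\ge1$ in any order,*
$$r^2\ge\frac1{a+1}\Big(\frac1b+\frac1c\Big). \tag{3}$$
*Equality holds if and only if $b=q\binom ak$ and $c=q\binom a{k+1}$ for some integers $q\ge1$ and $0\le k<a$.*

(iii) *In the case of equality, $r^{-2}=(a-k)b$. Identify $\mathbb C^b=\Lambda^k\mathbb C^a\otimes\mathbb C^q$ and $\mathbb C^c=\Lambda^{k+1}\mathbb C^a\otimes\mathbb C^q$. The maximal vectors are exactly the vectors $(1\otimes U\otimes U')\omega$ with $U,U'$ unitary, where*
$$\omega=\frac1{\sqrt{(a-k)b}}\sum_{i=1}^a\sum_{|J|=k}\sum_{s=1}^q e_i\otimes(e_J\otimes f_s)\otimes\big((e_i\wedge e_J)\otimes f_s\big).$$
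*Here $(e_i)$, $(e_J)$ and $(f_s)$ are the standard orthonormal bases of $\mathbb C^a$, $\Lambda^k\mathbb C^a$ and $\mathbb C^q$.*

The case $k=0$ is Arveson's boundary case $c=ab$. The cases $1\le k\le a-2$ lie strictly below his threshold. For example:

| format | $3\times3q\times3q$ | $a\times a\times\binom a2$, $a\geq 3$ | $5\times10\times10$ |
|---|---|---|---|
| $r^2$ | $1/(6q)$ | $1/(a(a-1))$ | $1/30$ |

In particular, the antisymmetric vector is the unique maximal vector of three qutrits, up to local unitaries. It had been singled out by numerical optimization [18].

The third theorem shows that Theorem A is part of a general phenomenon. Let a compact connected Lie group act irreducibly and unitarily on $H$, with $D\ge2$. Its *coherent states* are the vectors in the orbit of a unit highest weight vector, multiplied by arbitrary phases.

**Theorem C.** *Let $V$ be the set of coherent states, and let $d$ be the complex dimension of its image in projective space. Then*
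$$\frac{d+1}{26}\le\kappa(V)\le100\,d\ln(d+1).$$
*For tensor products of spaces $\operatorname{Sym}^m\mathbb C^n$ and $\Lambda^m\mathbb C^n$, with one unitary group acting on each factor, $26$ can be replaced by $e$.*

For homogeneous polynomials in $n\ge2$ variables, this gives $n/e\le\kappa\le100\,n\ln n$ in every degree $m\ge1$. So the optimal constant in the Ryll–Wojtaszczyk theorem, in this squared normalization, is linear in $n$ up to a logarithm.

I do not remove the logarithmic gaps in the Corollary and in Theorem C. For $N$ qubits, the exact order of $\kappa$ between $N$ and $N\log N$ remains open.

## 2. Holomorphic discs and the proof of Theorem A

On average, a unit vector has weight $d/D$ on the tangent space at a random point of $V$. A holomorphic disc converts this weight into overlap with a single point of $V$. The disc estimate is the classical Cauchy–Parseval argument for Bernstein-type inequalities; compare [11].

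**Lemma 1.** *Let a compact group $K$ act irreducibly and unitarily on $H$, preserving $V$. Let $x\in V$, let $T\subseteq H$ be a subspace of dimension $d\ge1$, and let $t,M>0$. Suppose that for every unit vector $v\in T$ there is a polynomial map $\gamma:\mathbb C\to H$, with values in $\mathbb CV$, such that*
$$\gamma(0)=x,\qquad\gamma'(0)=v,\qquad\|\gamma(z)\|^2\le M\ \text{ whenever }|z|^2=t.$$
*Then $\kappa(V)\ge(1+td)/M$.*

*Proof.* Let $\xi$ be a unit vector. The polynomial $F(z)=\langle\gamma(z),\xi\rangle$ satisfies $|F(z)|\le\|\gamma(z)\|\,\|\xi\|_V$. Parseval's identity on the circle $|z|^2=t$ gives
$$|\langle x,\xi\rangle|^2+t|\langle v,\xi\rangle|^2=|F(0)|^2+t|F'(0)|^2\le M\|\xi\|_V^2 .$$
Let $P_T$ be the orthogonal projection onto $T$. Maximizing over $v$ yields
$$|\langle x,\xi\rangle|^2+t\|P_T\xi\|^2\le M\|\xi\|_V^2.$$
Replace $\xi$ by $u\xi$ and average over $u\in K$ with respect to Haar measure. The right side does not change. By Schur's lemma, the projection onto $\mathbb Cu\xi$ averages to $D^{-1}1_H$. So the left side averages to $(1+td)/D$. ∎

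*Proof of Theorem A.* Take $K=U(n_1)\times\cdots\times U(n_N)$ and $x=x_1\otimes\cdots\otimes x_N$ with $\|x_i\|=1$. Let $T$ consist of the vectors
$$v=\sum_{i=1}^Nx_1\otimes\cdots\otimes x_{i-1}\otimes y_i\otimes x_{i+1}\otimes\cdots\otimes x_N,\qquad y_i\perp x_i .$$
The summands are mutually orthogonal, so $\dim T=d$ and $\|v\|^2=\sum_i\|y_i\|^2$. For $\|v\|=1$, put
$$\gamma(z)=(x_1+zy_1)\otimes\cdots\otimes(x_N+zy_N).$$
Then $\gamma(0)=x$ and $\gamma'(0)=v$. By the arithmetic–geometric mean inequality,
$$\|\gamma(z)\|^2=\prod_i\big(1+|z|^2\|y_i\|^2\big)\le\big(1+|z|^2/N\big)^N .$$
Lemma 1 therefore gives
$$\kappa\ge\frac{1+td}{(1+t/N)^N}\qquad\text{for all }t>0.$$
At $t=1$ the right side exceeds $(d+1)/e$. Its maximum is attained at $t=\frac{N(d-1)}{d(N-1)}$. There
$$1+td=d\,(1+t/N),\qquad 1+t/N=\frac{dN-1}{dN-d},$$
which gives the stated bound. ∎

*Remarks.* The constant $1/e$ cannot be replaced by any number larger than $1/2$, since $\kappa=n=(d+2)/2$ for $\mathbb C^n\otimes\mathbb C^n$.

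Complex scalars are essential. The real tensor $\operatorname{Re}(e_1+ie_2)^{\otimes N}$ has squared norm $2^{N-1}$, while its inner products with real unit product vectors have the form $\cos(\theta_1+\dots+\theta_N)$. So the real analogue of $\kappa$ is at most $2$ for every $N$, as is well known [6].

## 3. Fourth moments and the proof of Theorem B

We contract all but two factors with random vectors and compare two moments of the resulting matrix. Similar fourth-moment computations, and the creation operators used below, occur in the work of Haagerup–Itoh [9] and Haagerup–Musat [10] on noncommutative Grothendieck and Khintchine inequalities.

### Part (i)

Let $\|\xi\|=1$. For $i\in I$, let $x_i\in\mathbb C^{n_i}$ be independent uniform unit vectors. Taking the partial inner product of $\xi$ with $\bigotimes_{i\in I}x_i$ leaves a vector $\xi_x\in\mathbb C^{n_{N-1}}\otimes\mathbb C^{n_N}$. View it as a matrix $A_x$. Its operator norm is at most $\|\xi\|_V$, so
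$$\mathbb E\operatorname{tr}\big[(A_x^*A_x)^2\big]\le\|\xi\|_V^2\ \mathbb E\operatorname{tr}A_x^*A_x=\|\xi\|_V^2/n_I. \tag{4}$$

Let $F_i$ be the operator that swaps two copies of the $i$-th factor. For $S\subseteq\{1,\dots,N\}$, let $\rho_S$ be the reduced density matrix of $\xi$ on the factors in $S$. We use the standard identities
$$\mathbb E\,(x_ix_i^*)^{\otimes2}=\frac{1+F_i}{n_i(n_i+1)},\qquad\Big\langle\prod_{i\in S}F_i\,\xi^{\otimes2},\xi^{\otimes2}\Big\rangle=\operatorname{tr}\rho_S^2 .$$
Since $\operatorname{tr}[(A_x^*A_x)^2]=\langle F_{N-1}\xi_x^{\otimes2},\xi_x^{\otimes2}\rangle$, they give
$$\mathbb E\operatorname{tr}\big[(A_x^*A_x)^2\big]=\frac1{n_I\prod_{i\in I}(n_i+1)}\sum_{J\subseteq I}\operatorname{tr}\rho_{J\cup\{N-1\}}^2. \tag{5}$$

By the Schmidt decomposition, the rank of $\rho_{J\cup\{N-1\}}$ is at most the smaller of $n_{N-1}n_J$ and $n_Nn_{I\setminus J}$. These two numbers have product $D$. Hence
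$$D\operatorname{tr}\rho^2_{J\cup\{N-1\}}\ge\max\big(n_{N-1}n_J,\ n_Nn_{I\setminus J}\big).$$
Together with (4) and (5), this proves the first inequality.

For the second, bound the maximum below by its first entry when $J=I$ and by its second entry otherwise. Then use $\sum_Jn_{I\setminus J}=\prod_{i\in I}(n_i+1)$. ∎

### Parts (ii) and (iii)

Let $B=\mathbb C^b$ and $C=\mathbb C^c$, and let $(u_j)$ be the standard basis of $B$. Write a nonzero vector as
$$\xi=\sum_{i,j}e_i\otimes u_j\otimes A_iu_j,\qquad A_1,\dots,A_a:B\to C .$$
Put
$$A(x)=\sum_ix_iA_i,\qquad P=\sum_iA_i^*A_i,\qquad Q=\sum_iA_iA_i^*.$$
Then $\|\xi\|_V=\max_{\|x\|=1}\|A(x)\|$. Normalize so that $\|\xi\|_V=1$, and put $\tau=\|\xi\|^2=\operatorname{tr}P=\operatorname{tr}Q$.

For a uniform unit vector $x\in\mathbb C^a$ we have
$$\mathbb E\,\bar x_ix_j\bar x_lx_m=\frac{\delta_{ij}\delta_{lm}+\delta_{im}\delta_{jl}}{a(a+1)}.$$
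Therefore
$$\frac\tau a=\mathbb E\operatorname{tr}A(x)^*A(x)\ \ge\ \mathbb E\operatorname{tr}\big[(A(x)^*A(x))^2\big]=\frac{\operatorname{tr}P^2+\operatorname{tr}Q^2}{a(a+1)}\ \ge\ \frac{\tau^2}{a(a+1)}\Big(\frac1b+\frac1c\Big). \tag{6}$$
Since $\|\xi\|_V^2/\|\xi\|^2=1/\tau$, this proves (3).

Equality holds throughout (6) if and only if both of the following hold (for the first, use continuity in $x$):

* **(E1)** $A(x)$ is a partial isometry for every unit vector $x$.
* **(E2)** $P$ and $Q$ are scalar operators.

The creation operators
$$A_i=(e_i\wedge\,\cdot\,)\otimes1:\ \Lambda^k\mathbb C^a\otimes\mathbb C^q\to\Lambda^{k+1}\mathbb C^a\otimes\mathbb C^q \tag{7}$$
satisfy (E1), as one sees by completing $x$ to an orthonormal basis. They satisfy (E2) with $P=a-k$ and $Q=k+1$. So equality holds in (3) for the listed formats, $r^{-2}=(a-k)b$, and $\omega$ is maximal.

The converse rests on the next lemma. Hilbert spaces of partial isometries were analysed by Neal and Russo [14]; we give a direct proof of what we need.

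**Lemma 2.** *Let $A_1,\dots,A_a:B\to C$ be operators, not all zero, that satisfy (E1) and (E2). Then, up to unitary identifications of $B$ and $C$, they are the operators (7) for some $q\ge1$ and $0\le k<a$.*

*Proof.* By (E1), $A(x)A(x)^*A(x)=\|x\|^2A(x)$ for all $x\in\mathbb C^a$. Comparing coefficients gives
$$A_iA_j^*A_l+A_lA_j^*A_i=\delta_{ij}A_l+\delta_{lj}A_i. \tag{8}$$

*Dimensions.* Regard each $A_i$ as an operator on $B\oplus C$ that vanishes on $C$. Define projections
$$\nu_i=(1_B-A_i^*A_i)\oplus A_iA_i^*.$$
For $l\ne i$, relation (8) with $j=i$ says that $\nu_iA_l=A_l\nu_i$. Also $\nu_iA_i=A_i$ and $A_i\nu_i=0$. Thus
$$[\nu_i,A_l]=\delta_{il}A_l,\qquad[\nu_i,A_l^*]=-\delta_{il}A_l^*. \tag{9}$$
In particular, the $\nu_i$ commute with each other.

For $J\subseteq\{1,\dots,a\}$, let $B_J\subseteq B$ and $C_J\subseteq C$ be the joint eigenspaces on which $\nu_i=1$ for $i\in J$ and $\nu_i=0$ for $i\notin J$. The partial isometry $A_i$ has initial space $B\cap\ker\nu_i$ and final space $C\cap\operatorname{ran}\nu_i$, and it commutes with every other $\nu_l$. So $A_i$ maps $B_J$ unitarily onto $C_{J\cup\{i\}}$ if $i\notin J$, and it vanishes on $B_J$ if $i\in J$.

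We have $P=a-|J|$ on $B_J$ and $Q=|J|$ on $C_J$. By (E2), and since $P\neq0$, there is $k<a$ such that
$$B=\bigoplus_{|J|=k}B_J,\qquad C=\bigoplus_{|J|=k+1}C_J.$$
The inclusion graph between $k$-subsets and $(k+1)$-subsets is connected. Hence all these summands have the same dimension $q\ge1$.

*Uniqueness.* Let $J_0=\{1,\dots,k\}$. We claim that the compression to $B_{J_0}$ of any word
$$W=A_{j_m}^*A_{i_m}\cdots A_{j_1}^*A_{i_1}$$
is a scalar that depends only on $k$ and the indices. We use induction on $m$, the case $m=0$ being trivial.

If the multisets $\{i_s\}$ and $\{j_s\}$ differ, the compression is zero by (9). Suppose they agree. Relation (8) lets us transpose two consecutive indices $i_s,i_{s+1}$, at the cost of a sign and of shorter words of the same form. So we may reduce to the case $i_s=j_s$ for all $s$. That word acts on $B_{J_0}$ as $1$ if no $i_s$ lies in $J_0$, and as $0$ otherwise. This proves the claim.

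Fix an orthonormal basis $f_1,\dots,f_q$ of $B_{J_0}$. By the connectivity noted above, the vectors $Wf_s$ span $B$ and the vectors $A_iWf_s$ span $C$. By the claim, the Gram matrices of these two families depend only on $a,k,q$. So for any two systems with the same $a,k,q$, matching these vectors defines unitaries that intertwine the $A_i$. The system (7) is one such system. ∎

Now suppose equality holds in (3). Every maximal vector, after rescaling, gives equality in (6), so Lemma 2 applies to it. Hence $b=q\binom ak$ and $c=q\binom a{k+1}$, which completes (ii).

The format determines $k$ and $q$, because $c/b=(a-k)/(k+1)$. Replacing every $A_i$ by $U'A_iU^*$ replaces $\xi$ by $(1\otimes\bar U\otimes U')\xi$. So every maximal vector has the form stated in (iii). Conversely, local unitaries preserve maximality. ∎

## 4. Coherent states and the proof of Theorem C

The centre of the group acts by scalars, so we may assume that the group $K$ is semisimple and simply connected. Let $\mathfrak g$ be its complexified Lie algebra. Let $X\mapsto X^*$ be the conjugate-linear map on $\mathfrak g$ that equals $-1$ on the Lie algebra of $K$. For a dominant integral weight $\mu$, let $w_\mu$ be a unit highest weight vector in the corresponding irreducible representation.

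Let $\lambda$ be the highest weight of $H$. We use three standard facts.

* The cone $\mathbb CV$ is invariant under the complexified group, by the Iwasawa decomposition.
* The dimension $d$ is the number of positive roots $\alpha$ with $(\lambda,\alpha)>0$.
* The vector $w_\mu\otimes w_{\mu'}$ generates an irreducible representation of highest weight $\mu+\mu'$.

### 4.1. The lower bound

Normalize the invariant inner product on each simple ideal of $\mathfrak g$ so that long roots have squared length $2$. Every root then has squared length at least $2/3$.

Choose unit root vectors $E_\alpha$ for the positive roots $\alpha$, and let $\mathfrak n^-$ be the span of the $E_\alpha^*$. The commutator $[E_\alpha,E_\alpha^*]$ acts on $w_\mu$ by the scalar $(\mu,\alpha)$. So for $X=\sum_{\alpha>0}c_\alpha E_\alpha^*$,
$$\|Xw_\mu\|^2=\sum_{\alpha>0}|c_\alpha|^2(\mu,\alpha). \tag{10}$$

**Lemma 3.** *Let $X\in\mathfrak n^-$ and $s>0$ satisfy $\|\operatorname{ad}X\|\le s$, and put $\beta=(e^{2s}-1)/(2s)$. For every dominant integral weight $\mu$,*
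$$\ln\|e^Xw_\mu\|^2\le\beta^2\|Xw_\mu\|^2 .$$

*Proof.* Both sides are additive in $\mu$, by the third fact above and by (10). So it suffices to treat one positive multiple of each fundamental weight.

Fix a simple root. Let $\mathfrak u$ be the sum of the root spaces of the positive roots that involve it, and let $m=\dim\mathfrak u$. Thus $\mathfrak u$ is the nilradical of a maximal parabolic subalgebra. The line $\Lambda^m\mathfrak u\subset\Lambda^m\mathfrak g$ is stable under that subalgebra. So it is a highest weight line whose weight $\mu$ is orthogonal to all the other simple roots. As $\mu$ is a nonempty sum of positive roots, it is a positive multiple of the corresponding fundamental weight. Take $w_\mu$ in this line.

The space $\mathfrak u^\perp$ is the opposite parabolic subalgebra, which contains $X$. So with respect to $\mathfrak g=\mathfrak u\oplus\mathfrak u^\perp$,
$$\operatorname{ad}X=\begin{pmatrix}Y_1&0\\ Y&Y_2\end{pmatrix},\qquad e^{\operatorname{ad}X}=\begin{pmatrix}e^{Y_1}&0\\ Ze^{Y_1}&e^{Y_2}\end{pmatrix},\qquad Z=\int_0^1e^{tY_2}\,Y\,e^{-tY_1}\,dt .$$
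Since $\|Y_1\|,\|Y_2\|\le s$, the Hilbert–Schmidt norms satisfy $\|Z\|_2\le\beta\|Y\|_2$.

The operator $Y_1$ is nilpotent, so $\operatorname{tr}Y_1=0$ and $\det e^{Y_1}=1$. Computing in $\Lambda^m\mathfrak g$ now gives
$$\|Xw_\mu\|^2=\|Y\|_2^2,\qquad\|e^Xw_\mu\|^2=\det(1+Z^*Z)\le e^{\|Z\|_2^2}.$$
The lemma follows. ∎

We apply Lemma 1 with $x=w_\lambda$ and $T=\mathfrak n^-w_\lambda$. By (10), $\dim T=d$. Write a unit vector $v\in T$ as $Xw_\lambda$, with $c_\alpha=0$ whenever $(\lambda,\alpha)=0$. For the other positive roots, integrality gives $(\lambda,\alpha)\ge(\alpha,\alpha)/2\ge1/3$. So $\|X\|^2\le3$ by (10).

Write $X=X_1+iX_2$ with $X_j^*=X_j$, so that $\|X\|^2=\|X_1\|^2+\|X_2\|^2$. Each $X_j$ is $K$-conjugate to an element of the Cartan subalgebra, so $\|\operatorname{ad}X_j\|\le\sqrt2\,\|X_j\|$. Hence
$$\|\operatorname{ad}X\|\le2\|X\|\le2\sqrt3 .$$

The map $\gamma(z)=e^{zX}w_\lambda$ is polynomial, takes values in $\mathbb CV$, and has $\gamma(0)=x$ and $\gamma'(0)=v$. For $|z|=1/4$, Lemma 3 applies to $zX$ with $s=\sqrt3/2$, for which $\beta<2.7$. Thus
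$$\|\gamma(z)\|^2\le\exp(2.7^2/16)<1.6 .$$
Lemma 1 gives $\kappa\ge(1+d/16)/1.6>(d+1)/26$.

For symmetric and exterior powers there are better discs.

* In $\operatorname{Sym}^m\mathbb C^n$, take $\gamma(z)=(x+zy)^{\otimes m}$ with $\|x\|=1$ and $y\perp x$. Then $\|\gamma'(0)\|^2=m\|y\|^2$ and $\|\gamma(z)\|^2=(1+|z|^2\|y\|^2)^m$.
* In $\Lambda^m\mathbb C^n$, let $x_1,\dots,x_m$ be orthonormal with span $E$. For linear $Y:E\to E^\perp$, take $\gamma(z)=\bigwedge_j(x_j+zYx_j)$. Then $\|\gamma'(0)\|^2=\|Y\|_2^2$ and $\|\gamma(z)\|^2=\det(1+|z|^2Y^*Y)$.

In both cases, the vectors $\gamma'(0)$ fill a $d$-dimensional subspace orthogonal to $\gamma(0)$, and
$$\|\gamma(z)\|^2\le\exp\big(|z|^2\|\gamma'(0)\|^2\big).$$
These properties pass to tensor products of the curves, as in Section 2. Lemma 1 with $t=1$ and $M=e$ gives $\kappa\ge(d+1)/e$.

### 4.2. The upper bound

A union bound for a random vector would introduce a term $\log D$. To avoid it we compare two small probabilities, following an idea of Gluskin [7]. We use Royen's Gaussian correlation inequality [16]: if $g$ is a centred Gaussian vector and $S_1,\dots,S_L$ are closed convex sets symmetric about the origin, then
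$$\mathbb P\Big(g\in\bigcap_jS_j\Big)\ge\prod_j\mathbb P(g\in S_j).$$

Let $\sigma$ be the probability measure on $V$ that is invariant under $K$ and under phases. For $m\ge1$, the vectors $y^{\otimes m}$ with $y\in V$ span an irreducible subspace of $H^{\otimes m}$ of highest weight $m\lambda$. Let $D_m$ be its dimension and $\Pi_m$ the projection onto it. Weyl's dimension formula, with $\varrho$ the half-sum of the positive roots, gives
$$\frac{D_m}{D}=\prod_{\alpha>0}\frac{(m\lambda+\varrho,\alpha)}{(\lambda+\varrho,\alpha)}\le m^d .$$
By Schur's lemma, for all $\eta\in H^{\otimes m}$ and $x\in V$,
$$|\langle\eta,x^{\otimes m}\rangle|^2\le\|\Pi_m\eta\|^2=D_m\int_V|\langle\eta,y^{\otimes m}\rangle|^2\,d\sigma(y). \tag{11}$$
For tensors, this is the mechanism behind the moment bound of Dartois and McKenna [5]. We use it in a localized form.

Put
$$\ell=d\ln(d+1),\qquad p=\lfloor25\ell\rfloor,\qquad R=(p+1)^d.$$
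Since $\ell\ge\ln2$, we have $p\ge17$ and $p\ge23\ell$. Also $p+1\le25d^2+1\le(d+1)^5$. Hence $\ln(2R)\le6\ell\le p\ln(4/3)$. We record this and the dimension bound:
$$2R\le(4/3)^p,\qquad D_{p+1}\le RD. \tag{12}$$

**Step 1: covering $V$ by caps.** For $x\in V$, the equality in (11) gives
$$\int|\langle x,y\rangle|^{2}\,d\sigma(y)=\frac1D,\qquad\int|\langle x,y\rangle|^{2p+2}\,d\sigma(y)=\frac1{D_{p+1}}\ge\frac1{RD}.$$
The points $y$ with $|\langle x,y\rangle|^2\le3/4$ contribute at most $(3/4)^p/D\le1/(2RD)$ to the second integral. Therefore
$$\sigma\{y:|\langle x,y\rangle|^2>3/4\}\ge\frac1{2RD}.$$
This set is the open ball of radius $\pi/6$ about $x$ for the pseudometric $\arccos|\langle x,y\rangle|$.

Choose a maximal family $x_1,\dots,x_L\in V$ with mutual distances at least $\pi/3$. The open balls of radius $\pi/6$ about these points are disjoint, so $L\le2RD$. By maximality, the sets
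$$V_j=\{x\in V:|\langle x_j,x\rangle|^2\ge1/4\}$$
cover $V$.

**Step 2: the maximum on one cap.** Let $g$ be a standard complex Gaussian vector in $H$, so that $\mathbb E|\langle g,y\rangle|^{2p}=p!$ for every unit vector $y$. Put $M_j=\max_{x\in V_j}|\langle g,x\rangle|^2$. Applying (11) with $m=p+1$ and $\eta=g^{\otimes p}\otimes x_j$ gives
$$M_j^p\le4D_{p+1}\int|\langle g,y\rangle|^{2p}\,|\langle x_j,y\rangle|^2\,d\sigma(y).$$
Taking expectations, $\mathbb EM_j^p\le4\,p!\,D_{p+1}/D\le4\,p!\,R$. Since $p\ge17$, we have $p!/p^p\le1/100$. Markov's inequality then gives
$$\mathbb P(M_j>2p)\le\varepsilon:=\frac{R\,2^{-p}}{25}.$$
By (12), $\varepsilon\le1/2$ and
$$2\varepsilon L\le\frac{(2R)^2\,2^{-p}D}{25}\le\Big(\frac89\Big)^p\frac D{25}\le\frac D{25}.$$

**Step 3: comparison.** Each condition $M_j\le2p$ defines a closed symmetric convex subset of $H$. By the Gaussian correlation inequality,
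$$\mathbb P\big(\|g\|_V^2\le2p\big)\ge(1-\varepsilon)^L\ge e^{-2\varepsilon L}\ge e^{-D/25}.$$
On the other hand,
$$\mathbb P\big(\|g\|^2\le D/2\big)\le e^{D/2}\,\mathbb Ee^{-\|g\|^2}=(\sqrt e/2)^D<e^{-D/25}.$$
So some vector $g$ satisfies both $\|g\|_V^2\le2p$ and $\|g\|^2>D/2$. For this vector,
$$\kappa(V)\le D\,\frac{\|g\|_V^2}{\|g\|^2}\le4p\le100\,d\ln(d+1).$$
This completes the proof of Theorem C. ∎

## References

1. W. Arveson, *Maximal vectors in Hilbert space and quantum entanglement*, J. Funct. Anal. 256 (2009); arXiv:0804.1140.
2. G. Aubrun and S. Szarek, *Alice and Bob Meet Banach*, Amer. Math. Soc., 2017.
3. L. Chen, A. Xu and H. Zhu, *Computation of the geometric measure of entanglement for pure multiqubit states*, Phys. Rev. A 82 (2010), 032301.
4. F. Cobos, T. Kühn and J. Peetre, *Extreme points of the complex binary trilinear ball*, Studia Math. 138 (2000).
5. S. Dartois and B. McKenna, *A moment-based approach to the injective norm of random tensors*, arXiv:2603.01342.
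6. H. Derksen, S. Friedland, L.-H. Lim and L. Wang, *Theoretical and computational aspects of entanglement*, arXiv:1705.07160.
7. E. Gluskin, *Extremal properties of orthogonal parallelepipeds and their applications to the geometry of Banach spaces*, Math. USSR-Sb. 64 (1989).
8. D. Gross, S. Flammia and J. Eisert, *Most quantum states are too entangled to be useful as computational resources*, Phys. Rev. Lett. 102 (2009), 190501.
9. U. Haagerup and T. Itoh, *Grothendieck type norms for bilinear forms on C\*-algebras*, J. Operator Theory 34 (1995).
10. U. Haagerup and M. Musat, *On the best constants in noncommutative Khintchine-type inequalities*, J. Funct. Anal. 250 (2007).
11. L. Harris, *Bounds on the derivatives of holomorphic functions of vectors*, Colloque d'Analyse (Rio de Janeiro, 1972), Hermann, 1975.
12. K. Kozhasov and J. Tonelli-Cueto, *Probabilistic bounds on best rank-one approximation ratio*, arXiv:2201.02191.
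13. Z. Li, Y. Nakatsukasa, T. Soma and A. Uschmajew, *On orthogonal tensors and best rank-one approximation ratio*, arXiv:1707.02569.
14. M. Neal and B. Russo, *Contractive projections and operator spaces*, Trans. Amer. Math. Soc. 355 (2003).
15. J. Pauwels and O. Gühne, *The entanglement content of quantum measurement bases*, arXiv:2608.21185.
16. T. Royen, *A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions*, Far East J. Theor. Stat. 48 (2014).
17. J. Ryll and P. Wojtaszczyk, *On homogeneous polynomials on a complex ball*, Trans. Amer. Math. Soc. 276 (1983).
18. J. Steinberg and O. Gühne, *Finding maximal quantum resources*, Phys. Rev. A 110 (2024).
19. L. Weinbrenner and O. Gühne, *Quantifying entanglement from the geometric perspective*, EPL 151 (2025); arXiv:2505.01394.
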